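\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand\R{\mathbb R}
\newcommand\M{\mathrm M}
\newcommand\Q{\mathcal Q}
\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator\var{var}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ch{ch}

\begin{document}

\title{A short proof of the variation bound\\ for the dyadic maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weigt's theorem that the dyadic maximal operator \(\M\)
on an open subset of \(\R^d\) satisfies \(\var\M f\leq C_d\var f\).
We write \(\M f-f\) as a telescoping sum of truncations of \(f\), one for each dyadic cube,
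and control the sum by a single inequality between a cube and its children.
The local integrability of \(\M f\) follows from the same estimate.
\end{abstract}

\section{Introduction}

Let \(d\geq1\), let \(\Omega\subset\R^d\) be open and let \(f\in L^1_\loc(\Omega)\) be real valued.
With \(f_Q\) denoting the mean of \(f\) on \(Q\),
the dyadic maximal function of \(f\) relative to \(\Omega\) is
\[
\M_\Omega f(x)=\sup\{f_Q: Q\text{ a dyadic cube},\ x\in Q,\ \overline Q\subset\Omega\}.
\]

Kinnunen \cite{Kin} showed that the Hardy--Littlewood maximal operator is bounded on \(W^{1,p}(\R^d)\) for \(p>1\),
and Haj\l asz and Onninen \cite{HO} asked whether the bound for the gradient survives at \(p=1\).
For the dyadic operator, which creates jumps, the question has to be posed in terms of the variation.
It was settled by Weigt.

\begin{theo}[{\cite[Theorem~1.1]{Wdyadic}}]\label{theo_main}
If \(\Omega\subset\R^d\) is open and \(f\in L^1_\loc(\Omega)\) has finite variation in \(\Omega\),
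then \(\M_\Omega f\in L^1_\loc(\Omega)\) and
\[
\var_\Omega\M_\Omega f\leq C_d\var_\Omega f,
\]
with a constant that depends on nothing but the dimension.
\end{theo}

The purpose of this note is to give a simpler proof.

On the line, the endpoint bound is due to Tanaka \cite{Tan} and Aldaz and P\'erez L\'azaro \cite{APL}
for the uncentered operator, and to Kurka \cite{Kur} for the centered one.
In higher dimensions Luiro \cite{Lui} treated the uncentered operator on radial functions,
and Weigt treated characteristic functions \cite{Wchar}
and uncentered averages over cubes \cite{Wcubes}.
Recent preprints address centered averages over disks \cite{OAI}
and over balls and smooth convex bodies \cite{Long}.

The closest earlier works are \cite{Wdyadic} and \cite{Wcubes}.
The latter contains Theorem~\ref{theo_main} as a special case and builds on the key estimate of the former.
In \cite{Wdyadic} the coarea formula reduces the problem to the perimeters of the sets \(\{\M_\Omega f>\lambda\}\).
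Their maximal cubes are sorted by the density of \(\{f>\lambda\}\).
Cubes of high density are handled by a boundary estimate from \cite{Wchar}.
For each cube of low density, a stopping time argument locates the mass of \(f\)
in subcubes of all generations \cite[Proposition~3.1, Corollary~3.3]{Wdyadic},
and the relative isoperimetric inequality is applied to those.
Local integrability is then proved separately.

Here we decompose the function \(\M_\Omega f-f\) itself and use the triangle inequality.
This leaves us with a sum of nonnegative numbers \(\delta_Q\), for which we prove
\[
\delta_Q\leq\frac23\sum_{P\text{ child of }Q}\delta_P+C\int_{E_Q}|\nabla f|
\]
with pairwise disjoint sets \(E_Q\).
Summing over \(Q\) and absorbing the first term on the right finishes the estimate.
The inequality involves two generations only,
and its proof uses just the \(L^1\) Poincar\'e inequality
and the fact that the mean on a cube is the mean of the means on its children.
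We need neither the coarea formula, nor sets of finite perimeter, nor the \(L^p\) maximal theorem.

Several ideas come from \cite{Wdyadic}:
comparing the mean with the quantile of order \(2^{-d-2}\),
passing low density from a cube to its children,
gaining from the halving of the side length,
charging each cube to its own range of values of \(f\),
and starting with finitely many cubes.
Applying the Poincar\'e inequality to truncations with disjointly supported gradients
is Maz'ya's truncation method, see \cite{Haj}.
What is new is the formulation as a telescoping sum, and the recursion,
in which the means are replaced by the smaller of mean and quantile along the whole dyadic tree.

The argument gives somewhat more than Theorem~\ref{theo_main}.
In the spirit of \cite{Wcubes}, call a family \(\Q\) of dyadic cubes \emph{complete}
if it contains every dyadic cube \(P\) with \(Q\subset P\subset R\) for some \(Q,R\in\Q\).
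Set
\[
u_\Q=\sup_{Q\in\Q}1_Q\,(f_Q-f)_+ .
\]
We regard \(u_\Q\) as a function on \(\R^d\) which vanishes outside the cubes of \(\Q\).
In \(\Omega\), the sum \(f+u_\Q\) is the larger of \(f\) and the maximal function over \(\Q\).

\begin{theo}\label{theo_general}
Let \(\Q\) be a complete family of dyadic cubes whose interiors lie in the open set \(\Omega\).
Let \(f\in L^1_\loc(\Omega)\) be integrable on each \(Q\in\Q\), with \(\var_\Omega f<\infty\).
Then
\[
\|u_\Q\|_{L^{d/(d-1)}(\R^d)}+\var_{\R^d}u_\Q\leq C_d\var_\Omega f,
\]
where \(d/(d-1)=\infty\) if \(d=1\).
\end{theo}

\begin{rem}
Since \(\var_\Omega|f|\leq\var_\Omega f\), both theorems may be applied to \(|f|\),
which covers the usual definition of the maximal function.
The variant \cite[Theorem~1.2]{Wdyadic}, where cubes may touch \(\partial\Omega\),
is deduced in Remark~\ref{rem_interior}.
Section~\ref{sec_further}, which is independent of the rest, shows that completeness cannot be omitted.
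\end{rem}

Theorem~\ref{theo_general} will follow by monotone convergence from the case of finitely many cubes.

\begin{pro}\label{pro_finite}
Let \(\Omega\), \(\Q\) and \(f\) be as in Theorem~\ref{theo_general}, with \(\Q\) finite.
Then \(\var_{\R^d}u_\Q\leq C_d\var_\Omega f\).
\end{pro}

\section{Setup}

For an open set \(U\subset\R^d\) and \(g\in L^1_\loc(U)\) let
\[
\var_Ug=\sup\Bigl\{\int_Ug\dv\varphi:\varphi\in C^1_{\mathrm c}(U;\R^d),\ |\varphi|\leq1\Bigr\}.
\]
This is subadditive in \(g\), and equals \(\int_U|\nabla g|\) if \(g\in W^{1,1}(U)\).
Dyadic cubes are the sets \(2^n(z+[0,1)^d)\) with \(n\in\mathbb Z\) and \(z\in\mathbb Z^d\).
A dyadic cube \(Q\) has volume \(|Q|\), side length \(\ell(Q)\), interior \(\mathring Q\)
and a set \(\ch(Q)\) of \(2^d\) children.
In an integral \(\int_Q|\nabla g|\) the gradient is the weak gradient in \(\mathring Q\).
We write \(s\vee t=\max\{s,t\}\) and \(t_+=t\vee0\),
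and \(s\lesssim t\) stands for \(s\leq Ct\) with \(C\) depending only on \(d\).

The next two lemmas are textbook material.

\begin{lem}[{\cite[Theorems~5.2, 5.3 and 5.10]{EG}}]\label{lem_bv}
Let \(U\subset\R^d\) be open.
\begin{enumerate}
\item[(i)] If \(g_k\to g\) in \(L^1_\loc(U)\), then \(\var_Ug\leq\liminf_k\var_Ug_k\).
\item[(ii)] If \(g\in L^1(U)\) and \(\var_Ug<\infty\), then there are \(g_k\in W^{1,1}(U)\)
with \(g_k\to g\) in \(L^1(U)\) and \(\int_U|\nabla g_k|\to\var_Ug\).
\item[(iii)] If \(g\in L^1(\R^d)\), then \(\|g\|_{L^{d/(d-1)}(\R^d)}\lesssim\var_{\R^d}g\).
\end{enumerate}
\end{lem}

For \(d=1\), part (iii) is the elementary bound of the essential supremum of an integrable function by its variation.

\begin{lem}\label{lem_cube}
Let \(Q\) be a cube and \(g\in W^{1,1}(\mathring Q)\). Then
\begin{align}
\label{eq_poincare}
\frac1{\ell(Q)}\int_Q|g-g_Q|&\lesssim\int_Q|\nabla g|,\\
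\label{eq_extension}
\var_{\R^d}(1_Qg)&\lesssim\int_Q|\nabla g|+\frac1{\ell(Q)}\int_Q|g|.
\end{align}
If \(g\) vanishes on a set \(Z\subset Q\) with \(|Z|\geq2^{-d-2}|Q|\), then
\begin{equation}\label{eq_zeros}
\frac1{\ell(Q)}\int_Q|g|\lesssim\int_Q|\nabla g|.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq_poincare} is the Poincar\'e inequality \cite[Section~7.8]{GT}.
It implies \eqref{eq_zeros} because \(|Z||g_Q|=\int_Z|g-g_Q|\).
Integration by parts gives \(\var_{\R^d}(1_Qg)\leq\int_Q|\nabla g|+\int_{\partial Q}|g|\),
and \eqref{eq_extension} follows from the trace theorem \cite[Theorem~4.6]{EG}, scaled from the unit cube.
\end{proof}

We now introduce the decomposition.
Fix a dyadic cube \(Q_0\) and \(f\in W^{1,1}(\mathring Q_0)\),
and let \(\D\) be the set of all dyadic cubes contained in \(Q_0\).
Given any real numbers \(c=(c_Q)_{Q\in\D}\), put
\[
c_Q^*=\max\{c_P:P\in\D,\ P\supsetneq Q\},
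\qquad
h_Q^c=1_Q\,\bigl(c_Q-(f\vee c_Q^*)\bigr)_+,
\]
where \(c_{Q_0}^*=-\infty\).
Equivalently,
\begin{equation}\label{eq_increment}
h_Q^c=(f\vee c_Q^*\vee c_Q)-(f\vee c_Q^*)\qquad\text{on }Q.
\end{equation}

\begin{lem}\label{lem_telescope}
For every choice of \(c\) we have
\begin{equation}\label{eq_gradients}
\sum_{Q\in\D}\int_Q|\nabla h_Q^c|\leq\int_{Q_0}|\nabla f|.
\end{equation}
If \(\Q\subset\D\) is finite and complete and \(Q_0\in\Q\), then
\begin{equation}\label{eq_telescope}
\sum_{Q\in\Q}h_Q^c=\max_{Q\in\Q}1_Q\,(c_Q-f)_+ .
\end{equation}
\end{lem}

\begin{proof}
Let \(E_Q=\{x\in Q:c_Q^*<f(x)<c_Q\}\).
By the chain rule for truncations \cite[Theorem~4.4]{EG},
\(h_Q^c\in W^{1,1}(\mathring Q)\) and \(|\nabla h_Q^c|=1_{E_Q}|\nabla f|\) almost everywhere in \(Q\).
If \(Q\subsetneq P\), then \(c_P\leq c_Q^*\).
Hence the sets \(E_Q\) are pairwise disjoint, which gives \eqref{eq_gradients}.

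By completeness, the cubes of \(\Q\) that contain a given \(x\in Q_0\)
form a chain \(Q_0\supset Q_1\supset\dots\supset Q_n\) in which each cube is a child of the previous one.
By \eqref{eq_increment} the sum in \eqref{eq_telescope} telescopes at \(x\) to
\((f(x)\vee c_{Q_0}\vee\dots\vee c_{Q_n})-f(x)\).
\end{proof}

We use Lemma~\ref{lem_telescope} for two choices of numbers.
The first is the family of means \(a=(a_Q)_{Q\in\D}\), \(a_Q=f_Q\).
The second appears in the proof of the following estimate, which is the core of the argument.

\begin{pro}\label{pro_key}
For \(f\in W^{1,1}(\mathring Q_0)\) and \(a_Q=f_Q\) we have
\[
\sum_{Q\in\D}\frac1{\ell(Q)}\int_Qh_Q^a\lesssim\int_{Q_0}|\nabla f|.
\]
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro_finite}]
The maximal cubes of \(\Q\) are disjoint.
So \(u_\Q\) is the sum of the functions associated with the subfamilies below these cubes,
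and the variations of \(f\) in their interiors add up to at most \(\var_\Omega f\).
We may therefore assume that \(\Q\) has a single maximal cube \(Q_0\) and that \(\Omega=\mathring Q_0\).
As \(\Q\) is finite, the map \(f\mapsto u_\Q\) is continuous from \(L^1(Q_0)\) to \(L^1(\R^d)\).
By Lemma~\ref{lem_bv}\,(i) and (ii) we may thus also assume that \(f\in W^{1,1}(\mathring Q_0)\).

Now \(u_\Q=\sum_{Q\in\Q}h_Q^a\) by \eqref{eq_telescope}.
Using \eqref{eq_extension}, and then \eqref{eq_gradients} and Proposition~\ref{pro_key}, we get
\[
\var_{\R^d}u_\Q
\leq\sum_{Q\in\Q}\var_{\R^d}h_Q^a
\lesssim\sum_{Q\in\Q}\int_Q|\nabla h_Q^a|+\sum_{Q\in\Q}\frac1{\ell(Q)}\int_Qh_Q^a
\lesssim\int_{Q_0}|\nabla f|.
\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{pro_key}}

For \(Q\in\D\) and \(-\infty\leq\lambda<\infty\) put
\[
I(Q,\lambda)=\frac1{\ell(Q)}\int_Q\bigl(f_Q-(f\vee\lambda)\bigr)_+ .
\]
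This is nonincreasing in \(\lambda\), and we have to bound \(\sum_QI(Q,a_Q^*)\).
The function \(h_Q^a\) may vanish on only a tiny part of \(Q\), so \eqref{eq_zeros} does not apply to it.
We therefore lower the means to
\[
c_Q=\max\bigl\{t\leq f_Q:|Q\cap\{f\geq t\}|\geq2^{-d-2}|Q|\bigr\}.
\]
The maximum exists because \(t\mapsto|Q\cap\{f\geq t\}|\) is left continuous
and tends to \(|Q|\) as \(t\to-\infty\).
The Poincar\'e inequality will take care of the levels below \(c_Q\).
The levels above \(c_Q\) can be passed on to the children, with a gain.

\begin{lem}\label{lem_children}
If \(Q\in\D\) and \(\lambda\geq c_Q\), then
\[
I(Q,\lambda)\leq\frac23\sum_{P\in\ch(Q)}I(P,\lambda).
\]
\end{lem}

\begin{proof}
If \(\lambda\geq f_Q\), the left side is zero.
So let \(c_Q\leq\lambda<f_Q\).
Then \(|Q\cap\{f\geq t\}|<2^{-d-2}|Q|\) for all \(t\in(\lambda,f_Q]\), and hence
\[
|Q\cap\{f>\lambda\}|\leq2^{-d-2}|Q|=|P|/4
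\qquad\text{for each }P\in\ch(Q).
\]
Thus \(f\leq\lambda\) on at least three quarters of \(P\),
and there the integrand in \(I(P,\lambda)\) equals \((f_P-\lambda)_+\).
Since \(\ell(P)=\ell(Q)/2\),
\[
\sum_{P\in\ch(Q)}I(P,\lambda)
\geq\frac2{\ell(Q)}\cdot\frac34\sum_{P\in\ch(Q)}|P|(f_P-\lambda)
=\frac32\cdot\frac{|Q|(f_Q-\lambda)}{\ell(Q)}
\geq\frac32I(Q,\lambda).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_key}]
Write \(V=\int_{Q_0}|\nabla f|\) and \(\delta_Q=I(Q,c_Q^*)\).
We have \(c_Q^*\leq a_Q^*\), so \(I(Q,a_Q^*)\leq\delta_Q\),
and it is enough to show that \(\sum_{Q\in\D}\delta_Q\lesssim V\).

Fix \(Q\in\D\) and let \(\lambda=c_Q^*\vee c_Q\).
By \eqref{eq_increment} we have \(f\vee\lambda=(f\vee c_Q^*)+h_Q^c\) on \(Q\), and \(h_Q^c\geq0\), so
\[
\delta_Q\leq I(Q,\lambda)+\frac1{\ell(Q)}\int_Qh_Q^c.
\]
To the first term we apply Lemma~\ref{lem_children}, noting that \(\lambda=c_P^*\) for every child \(P\) of \(Q\).
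To the second we apply \eqref{eq_zeros}, which is allowed because \(h_Q^c\) vanishes on \(Q\cap\{f\geq c_Q\}\).
With a dimensional constant \(C\) this gives
\begin{equation}\label{eq_recursion}
\delta_Q\leq\frac23\sum_{P\in\ch(Q)}\delta_P+C\int_Q|\nabla h_Q^c|.
\end{equation}

Let \(s_n\) be the sum of the \(\delta_Q\) with \(\ell(Q)=2^{-n}\ell(Q_0)\).
Since \(\delta_Q\leq\ell(Q)^{-1}\int_Q|f_Q-f|\), inequality \eqref{eq_poincare} shows that \(s_n\lesssim V\) for every \(n\).
Summing \eqref{eq_recursion} over the generations \(0,\dots,N\) and using \eqref{eq_gradients}, we obtain
\[
s_0+\dots+s_N\leq\frac23(s_1+\dots+s_{N+1})+CV.
\]
All terms are finite, so \(s_0+\dots+s_N\leq2s_{N+1}+3CV\lesssim V\).
Now let \(N\to\infty\).
\end{proof}

\section{Passing to the full maximal operator}

\begin{proof}[Proof of Theorem~\ref{theo_general}]
The families
\[
\Q_k=\{Q\in\Q:\ell(Q)\geq2^{-k},\ Q\subset[-k,k]^d\}
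\]
are finite and complete, and they increase to \(\Q\).
So the nonnegative integrable functions \(u_{\Q_k}\) increase to \(u_\Q\).
By Lemma~\ref{lem_bv}\,(iii) and Proposition~\ref{pro_finite},
\[
\|u_{\Q_k}\|_{L^{d/(d-1)}(\R^d)}\lesssim\var_{\R^d}u_{\Q_k}\lesssim\var_\Omega f.
\]
Monotone convergence gives \(\|u_\Q\|_{L^{d/(d-1)}(\R^d)}\lesssim\var_\Omega f\).
In particular \(u_\Q\) is locally integrable and \(u_{\Q_k}\to u_\Q\) in \(L^1_\loc(\R^d)\).
Lemma~\ref{lem_bv}\,(i) now yields \(\var_{\R^d}u_\Q\lesssim\var_\Omega f\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
The family \(\Q\) of all dyadic cubes with closure in \(\Omega\) is complete,
and \(f\) is integrable on each of them.
By the Lebesgue differentiation theorem \(\M_\Omega f\geq f\), and hence \(\M_\Omega f=f+u_\Q\),
almost everywhere in \(\Omega\).
Theorem~\ref{theo_general} shows that \(\M_\Omega f\in L^1_\loc(\Omega)\) and
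\[
\var_\Omega\M_\Omega f\leq\var_\Omega f+\var_{\R^d}u_\Q\lesssim\var_\Omega f.
\qedhere
\]
\end{proof}

\begin{rem}\label{rem_interior}
Suppose that \(f\) is integrable on every bounded measurable subset of \(\Omega\).
Then the same proof applies to the family \(\Q\) of all dyadic cubes with interior in \(\Omega\).
The corresponding maximal function \(f+u_\Q\) is again integrable on bounded measurable subsets of \(\Omega\),
because \(u_\Q\in L^{d/(d-1)}(\R^d)\).
This is \cite[Theorem~1.2]{Wdyadic}.
\end{rem}

\section{Further families of cubes}\label{sec_further}

It is left open in \cite[Section~2]{Wcubes} whether the variation bound for \(f+u_\Q\) holds without completeness.
The following example shows that in the plane it does not.
The idea is to select squares from which a half plane cuts off only a small corner.

\begin{exa}\label{exa_incomplete}
Let \(\Omega=(0,2)^2\).
We construct functions \(f\) with \(\var_\Omega f\leq2\sqrt2\)
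and finite families \(\Q\) of dyadic squares with closure in \(\Omega\)
for which \(\var_\Omega(f+u_\Q)\) is arbitrarily large.

Let \(\rho=2^{-p}\) with an integer \(p\geq5\), and put
\[
\gamma=\rho+\rho^2+\dotsb,\qquad
\Delta=8\gamma^2,\qquad
J=\Bigl\lfloor\frac1{16\gamma^2}\Bigr\rfloor,\qquad
K=\Bigl\lfloor\frac1{12\gamma}\Bigr\rfloor,\qquad
t_j=3\rho^{jK+1}.
\]
With \(s(x)=x_1+x_2-1-\gamma\), let \(f=0\) where \(s\geq t_0\),
let \(f=j\Delta\) where \(t_{j+1}\leq s<t_j\) for \(0\leq j<J\),
and let \(f=1\) where \(s<t_J\).
Since \(J\Delta\leq1/2\), this is a monotone function of \(s\) with values in \([0,1]\).
Hence \(\var_\Omega f\leq2\sqrt2\).

For \(i\geq1\) let \(\A_i\) consist of the dyadic squares in \([0,1)^2\) of side length \(\rho^i\)
at whose lower left corner \(s=-\gamma\rho^i\).
The number \(1+\gamma-\gamma\rho^i=1+\rho+\dots+\rho^i\) is a multiple of \(\rho^i\),
so these squares form a diagonal row and \(\rho^{-i}/2\leq\#\A_i\leq\rho^{-i}\).
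Let \(\Q=\A_1\cup\dots\cup\A_{JK}\), and say that \(i\) is in block \(j\) if \(jK<i\leq(j+1)K\).

Let \(Q\in\A_i\) with \(i\) in block \(j\).
On \(Q\) we have \(s<2\rho^i\) and \(j\Delta\leq f\leq1\).
Moreover \(f=1\) on the triangle \(Q\cap\{s<0\}\), which has area \(\gamma^2|Q|/2\),
and \(f=j\Delta\) on \(Q\) outside the triangle \(Q\cap\{s<3\rho^{i+1}\}\), which has area at most \(8\gamma^2|Q|\).
Therefore
\begin{equation}\label{eq_means}
j\Delta+\gamma^2/4\leq f_Q\leq(j+1)\Delta.
\end{equation}
On the upper neighbor \(Q^+=Q+(0,\rho^i)\) we have \(3\rho^{i+1}\leq s<3\rho^i\).
So \(f=j\Delta\) on \(Q^+\), and \(Q^+\) meets no square of \(\A_k\) with \(k>i\).
It does not belong to \(\A_i\) either.

Call \(Q\) free if \(Q^+\) lies in no square of \(\A_k\) for any \(k<i\) in block \(j\).
By \eqref{eq_means}, squares from earlier blocks have mean at most \(j\Delta\).
So if \(Q\) is free, then \(f+u_\Q=j\Delta\) on \(Q^+\), while \(f+u_\Q\geq j\Delta+\gamma^2/4\) on \(Q\).

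To count the free squares, let \(R\in\A_k\) with \(k<i\).
If \(Q^+\subset R\), then the lower left corners of \(Q^+\) and \(R\) differ by \(\rho^i(m_1,m_2)\),
with integers \(m_1,m_2\geq0\) whose sum is \(\gamma\rho^{k-i}+1-\gamma\).
This allows at most \(\gamma\rho^{k-i}+2\leq3\gamma\rho^{k-i}\) choices of \(Q\).
Hence at most \(3\gamma K\rho^{-i}\leq\rho^{-i}/4\) squares of \(\A_i\) are not free,
and the top edges of the free ones have total length at least \(1/4\).
These edges are disjoint for different \(i\),
since \((1-\gamma)\rho^i\leq s\leq2\rho^i\) on them.
The piecewise constant function \(f+u_\Q\) jumps by at least \(\gamma^2/4\) across each of them, so
\[
\var_\Omega(f+u_\Q)\geq JK\gamma^2/16,
\]
which tends to infinity as \(p\to\infty\).
\end{exa}

If we add to \(\Q\) all dyadic squares with closure in \(\Omega\) on which \(f\) is constant,
then the supremum of the means over the enlarged family equals \(f+u_\Q\) almost everywhere.
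So the extension to arbitrary families in \cite[Remark~1.4]{Wdyadic}
also requires a hypothesis such as completeness.

\end{document}
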